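# A short proof of Neumann's one-third conjecture on fixed spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick and Malle proved Peter Neumann's 1966 conjecture that every nontrivial irreducible subgroup of $\mathrm{GL}(V)$ has an element whose fixed space has dimension at most $\frac13\dim V$. Their proof rests on a generation theorem established family by family for the finite simple groups. We give a short proof, valid for all fields and for finite and infinite groups. Its only input beyond textbook algebra is the classical fact that finite simple groups are 2-generated. In characteristic zero we remove this input as well.

## 1. Introduction

All vector spaces are finite-dimensional. If $g$ acts linearly on $W$, write
$$f(g,W)=\dim\{w\in W: gw=w\}.$$

**Theorem 1** (Guralnick–Malle [GM1, Theorem 1.3]). *Let $V$ be a vector space over any field $k$, and let $G$ be a nontrivial irreducible subgroup of $\mathrm{GL}(V)$, finite or infinite. Then $f(g,V)\le\frac13\dim V$ for some $g\in G$.*

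The group $\mathrm{SO}_3(\mathbb R)$ shows that $\frac13$ is best possible.

### Previous work

Neumann [N] conjectured this bound and proved the bound $\frac7{18}$ for finite solvable groups. Segal and Shalev [SS] obtained $\frac12$ for all finite groups, using the classification of finite simple groups. Isaacs, Keller, Meierfrankenfeld and Moretó [IKMM] obtained $\frac1p$, where $p$ is the least prime dividing $|G|$. Guralnick and Maróti [GMa] showed that $\frac1p$ holds on average. For infinite groups there is a classification-free proof of Theorem 1 in [GM2, Corollary 1.4]. For finite groups the only proof I know is the original one in [GM1], which is also the source cited in the recent paper [GGL].

The difficult case in that proof is a minimal normal subgroup $N\cong L^t$ with $L$ nonabelian simple. Scott's inequality (Lemma 2 below) gives the bound $\frac13$ once one has a 2-generated subgroup with no trivial composition factor on $V$. However, $N$ need not be 2-generated, and both a direct factor and a diagonal copy of $L$ can have fixed vectors. Guralnick and Malle overcome this by controlling *all* eigenspaces of an element of $L$, since such control passes to tensor products.

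To do so they prove that, with listed exceptions, $L$ has conjugate generators $x,y$ with $xy$ conjugate to $x^2$. This takes Sections 2–4 of [GM1]. It uses the subgroup structure of classical and exceptional groups, Deligne–Lusztig theory, and computer calculations.

### What is new

We show that none of that analysis is needed for Theorem 1. The only fact about simple groups that we use is the following much older and weaker one.

> **(2G)** Every finite simple group can be generated by two elements.

This is due to Steinberg [St] for groups of Lie type, and was completed, using the classification, by Aschbacher and Guralnick [AG]. We use it once, and any generating pair will do.

There are two new steps.

1. We decompose $V$ according to the *kernels* of its irreducible $N$-submodules. If only one kernel occurs, Scott's inequality applies to a single simple factor of $N$.
2. If several kernels occur, we average over a coset of $N$ that moves all of them. The estimate needed is an elementary inequality, Lemma 3.

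The proof treats abelian and nonabelian $N$ together, has no exceptional groups, and uses no result of [GM1], [GMa] or [IKMM]. It occupies Sections 2–4. Section 5 adds two classification-free proofs: one of Theorem 1 in characteristic zero, and one of the average bound $\frac12$ of [GMa] in every characteristic.

In positive characteristic our proof of Theorem 1 still depends on the classification through (2G). We bypass the generation theorem [GM1, Theorem 1.1] and its corollary on eigenspaces. We do not reprove them, or the other results of [GM1] on conjugacy classes.

### Borrowed ideas and standard facts

The use of Scott's inequality and the reduction to finite groups follow [GM1]. So does the idea of averaging over the coset of a derangement, which is used there when $N$ is an elementary abelian 2-group. Lemma 3 uses the "largest maximizer" argument familiar from Harder–Narasimhan filtrations. Vrana and Zuiddam [VZ, §3.2] use the same device to bound average intersections of translated subspaces in an irreducible representation.

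We use the following textbook facts.

- A semisimple module restricts to a semisimple module for a normal subgroup (Clifford).
- A minimal normal subgroup of a finite group is a direct product of simple groups, possibly of prime order.
- A finite group acting transitively on at least two points has an element fixing no point (Jordan).
- Over an algebraically closed field, an irreducible matrix group spans the full matrix algebra (Burnside).
- A field that is finitely generated as a ring is finite.

## 2. Two lemmas

In both lemmas, **$H$ is a finite group and $W$ is a $kH$-module with no trivial composition factor.** The symbol $\mathbb E$ denotes the uniform average over a finite set.

The first lemma is a special case of Scott's inequality [Sc]. We include its proof.

**Lemma 2.** *If $H=\langle x,y\rangle$, then*
$$f(x,W)+f(y,W)+f(y^{-1}x,W)\le\dim W.$$

*Proof.* Consider the linear map
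$$W\oplus W\to W,\qquad (u,v)\mapsto (x-1)u+(y-1)v.$$
Its image is a submodule, and $H$ acts trivially on the quotient. So the map is onto, and its kernel has dimension $\dim W$. The kernel contains the three subspaces
$$\{(u,0):xu=u\},\qquad \{(0,v):yv=v\},\qquad \{(w,-w):xw=yw\},$$
whose dimensions are the three terms in the statement. Their sum is direct: if $(u,0)+(0,v)+(w,-w)=0$, then $w=-u=v$ is fixed by both $x$ and $y$, and hence is zero. ∎

**Lemma 3.** *For every linear map $T\colon W\to W$,*
$$\mathbb E_{h\in H}\,\dim\ker(h-T)\le\tfrac12\dim W.$$

*Proof.* Let $\Gamma_h=\{(w,hw):w\in W\}$ be the graph of $h$. For a subspace $U\le W\oplus W$, put
$$\varphi(U)=\mathbb E_{h\in H}\,\dim(U\cap\Gamma_h)-\tfrac12\dim U.$$
We show that $\varphi(U)\le0$ for every $U$. The lemma is the case where $U$ is the graph of $T$.

For subspaces $U,U'$ we have $(U\cap\Gamma_h)+(U'\cap\Gamma_h)\subseteq(U+U')\cap\Gamma_h$. The dimension formula therefore gives
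$$\varphi(U+U')+\varphi(U\cap U')\ge\varphi(U)+\varphi(U').$$
The function $\varphi$ takes finitely many values, so it has a maximum. By this inequality, the sum of two maximizers is a maximizer. Hence there is a unique maximizer $U_0$ of largest dimension.

For $s\in H$, the automorphism $(v,w)\mapsto(v,sw)$ of $W\oplus W$ sends $\Gamma_h$ to $\Gamma_{sh}$. It preserves $\varphi$, and so it preserves $U_0$. Let $X$ and $Y$ be the projections of $U_0$ to the first and second coordinates. Then $Y$ is an $H$-submodule of $W$, and
$$(0,(s-1)w)=(v,sw)-(v,w)\in U_0\qquad\text{for all }(v,w)\in U_0,\ s\in H.$$
The vectors $(s-1)w$, with $s\in H$ and $w\in Y$, span $Y$, because $Y$ has no nonzero trivial quotient. Thus $0\oplus Y\subseteq U_0$, and so $U_0=X\oplus Y$.

Each $\Gamma_h$ projects injectively to both coordinates. Hence
$$\dim(U_0\cap\Gamma_h)\le\min(\dim X,\dim Y)\le\tfrac12\dim U_0 .$$
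So the maximum value $\varphi(U_0)$ is at most $0$. ∎

## 3. Proof of Theorem 1 for finite groups

Let $G$ be finite, and let $N$ be a minimal normal subgroup of $G$. By Clifford's theorem, $V$ is a semisimple $kN$-module.

For $K\trianglelefteq N$, let $V_K$ be the sum of the irreducible $N$-submodules of $V$ on which $N$ acts with kernel exactly $K$. Put $\Omega=\{K:V_K\ne0\}$. Isomorphic modules have the same kernel, so each $V_K$ is a sum of isotypic components, and
$$V=\bigoplus_{K\in\Omega}V_K,\qquad gV_K=V_{gKg^{-1}}\quad(g\in G).$$
Since $V$ is irreducible, $G$ acts transitively on $\Omega$ by conjugation. The subgroup $N$ acts trivially on $\Omega$. We need one observation.

> $(*)$ If $K\in\Omega$, $M\trianglelefteq N$ and $M\not\le K$, then $M$ has no trivial composition factor on $V_K$.

Indeed, let $S$ be an irreducible $N$-module with kernel $K$. The $M$-fixed vectors form a proper $N$-submodule of $S$, which must be zero. By Clifford's theorem $S$ is semisimple over $M$, so it has no trivial $M$-composition factor. Since $V_K$ is a sum of such modules, $(*)$ follows.

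**Case 1: $\Omega=\{K\}$.** Then $K$ acts trivially on $V$, so $K=1$. Let $L$ be a simple direct factor of $N$. By $(*)$, $L$ has no trivial composition factor on $V$. By (2G), we can write $L=\langle x,y\rangle$. By Lemma 2, one of $x$, $y$, $y^{-1}x$ has fixed space of dimension at most $\frac13\dim V$.

**Case 2: $|\Omega|>1$.** By Jordan's theorem, some $g\in G$ fixes no point of $\Omega$. All elements of the coset $gN$ induce the same permutation of $\Omega$. For each cycle $\Delta$ of this permutation, put $V_\Delta=\bigoplus_{K\in\Delta}V_K$. We claim that
$$\mathbb E_{a\in gN}\,f(a,V_\Delta)\le\tfrac13\dim V_\Delta. \tag{1}$$
Summing (1) over the cycles gives $\mathbb E_{a\in gN}f(a,V)\le\frac13\dim V$, so some element of $gN$ satisfies the theorem.

To prove (1), let $\ell=|\Delta|\ge2$, and fix $K\in\Delta$. Each $a\in gN$ permutes the $\ell$ summands of $V_\Delta$ cyclically. A vector of $V_\Delta$ fixed by $a$ is therefore determined by its component in $V_K$, and this component is fixed by $a^\ell$. Thus
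$$f(a,V_\Delta)\le f(a^\ell,V_K)\le\dim V_K=\tfrac1\ell\dim V_\Delta. \tag{2}$$
This proves (1) when $\ell\ge3$.

Suppose that $\ell=2$, and write $\Delta=\{K,M\}$. The groups $K$ and $M$ are distinct and have the same order, so $M\not\le K$. Hence $M$ acts trivially on $V_M$, while by $(*)$ it has no trivial composition factor on $V_K$.

Fix $a\in gN$. For $h\in M$ and $v\in V_K$, the vector $ahv$ lies in $V_M$ and so is fixed by $h$. Therefore
$$(ah)^2v=a^2hv .$$
So $(ah)^2$ fixes $v$ exactly when $hv=Tv$, where $T$ is the restriction of $a^{-2}$ to $V_K$. Apply (2) to $ah$, and then Lemma 3 to $M$ acting on $V_K$:
$$\mathbb E_{h\in M}\,f(ah,V_\Delta)\le\mathbb E_{h\in M}\,\dim\ker\bigl(h|_{V_K}-T\bigr)\le\tfrac12\dim V_K=\tfrac14\dim V_\Delta .$$
Since $gN$ is a disjoint union of cosets $aM$, this proves (1). ∎

## 4. Proof of Theorem 1 for arbitrary groups

**Step 1: we may assume that $k$ is algebraically closed.** Let $\bar k$ be an algebraic closure of $k$, and let $\overline W$ be an irreducible $\bar kG$-submodule of $V\otimes_k\bar k$. A basis of $\overline W$ lies in $V\otimes_kE$ for some finite extension $E/k$. Then $W=\overline W\cap(V\otimes_kE)$ is an $EG$-module with $W\otimes_E\bar k=\overline W$.

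As a $kG$-module, $W$ is a nonzero submodule of $V\otimes_kE\cong V^{[E:k]}$. So $W\cong V^m$ for some $m\ge1$. In particular, $G$ acts faithfully on $\overline W$. The ratio of fixed-space dimension to total dimension is unchanged by extending scalars, restricting scalars along a finite extension, or taking direct powers. Hence
$$\frac{f(g,\overline W)}{\dim\overline W}=\frac{f(g,V)}{\dim V}\qquad\text{for all }g\in G,$$
and we may replace $(k,V)$ by $(\bar k,\overline W)$.

**Step 2: reduction to a finite field.** Write $V=k^n$. By Burnside's theorem, there are $g_1,\dots,g_{n^2}\in G$ forming a basis of $M_n(k)$. Let $\delta\ne0$ be the determinant of this basis with respect to the matrix units. Choose $g_0\in G\setminus\{1\}$ and a nonzero entry $c$ of $g_0-1$.

Let $R$ be the subring of $k$ generated by $(c\delta)^{-1}$ and the entries of all the $g_i^{\pm1}$. Then
$$G_0=\langle g_0,\dots,g_{n^2}\rangle\le\mathrm{GL}_n(R).$$
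Take a maximal ideal $\mathfrak m$ of $R$. The field $F=R/\mathfrak m$ is finite, and the units $c,\delta$ have nonzero images in $F$. So the image of $G_0$ in $\mathrm{GL}_n(F)$ is finite and nontrivial. It spans $M_n(F)$, and is therefore irreducible.

By Section 3, there is $g\in G_0$ such that $g-1$ has rank at least $2n/3$ modulo $\mathfrak m$. A minor that is nonzero modulo $\mathfrak m$ is nonzero in $k$. So $g-1$ has rank at least $2n/3$ over $k$, that is, $f(g,V)\le n/3$. This completes the proof of Theorem 1. ∎

## 5. Two classification-free complements

Nothing in this section is needed for the proof above.

### The average bound

Taking $T=1$ in Lemma 3 gives the following.

**Corollary 4.** *If a finite group $H$ has no trivial composition factor on $W$, then $\mathbb E_{h\in H}f(h,W)\le\frac12\dim W$.*

For nontrivial irreducible $W$ this was another conjecture of Neumann [N], restated in [NV] and as Problem 8.5 of the Kourovka Notebook. Neumann and Vaughan-Lee [NV] proved it for solvable groups and in coprime characteristic. Guralnick and Maróti [GMa] proved it in general using the classification. Lemma 3 uses only linear algebra. Taking $T=g^{-1}$ gives the same bound on every coset $gH$ with $g\in\mathrm{GL}(W)$, even when $g$ does not normalize the image of $H$.

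### Characteristic zero

Averaging a character $\chi(g)$ is a standard way to obtain the bound $\frac12$ over $\mathbb C$. Using $\chi(g^2)$ as well gives $\frac13$.

**Proposition 5.** *In characteristic zero, Theorem 1 holds without appeal to* (2G).

*Proof.* First let $G\le\mathrm{GL}_n(\mathbb C)$ be compact (for example, finite), nontrivial and irreducible, with character $\chi$. The eigenvalues $\lambda_1,\dots,\lambda_n$ of $g\in G$ have modulus one, so
$$9f(g,V)\le\sum_{j=1}^n|1+\lambda_j+\lambda_j^2|^2=3n+4\operatorname{Re}\chi(g)+2\operatorname{Re}\chi(g^2).$$
For the Haar probability measure we have $\int\chi(g)\,dg=0$. By Schur's lemma,
$$\int\chi(g^2)\,dg=\dim(S^2V)^G-\dim(\Lambda^2V)^G\le\dim(V\otimes V)^G\le1 .$$
So some $g$ satisfies $9f(g,V)\le3n+2$. Since $f(g,V)$ and $n$ are integers, $3f(g,V)\le n$.

For general $G$, pass to the subgroup $G_0$ of Section 4 and embed the finitely generated domain $R$ in $\mathbb C$. Then $G_0$ is a nontrivial irreducible subgroup of $\mathrm{GL}_n(\mathbb C)$. Its Zariski closure $\mathbf G$ has a faithful irreducible representation, and so is reductive.

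Every complex reductive group, connected or not, has a Zariski dense compact subgroup [OV, Chapter 5, §2]. Such a subgroup of $\mathbf G$ is nontrivial and irreducible. By the compact case, the Zariski open set
$$\{g\in\mathbf G:\operatorname{rank}(g-1)\ge2n/3\}$$
is nonempty. It therefore meets the dense subgroup $G_0$. ∎
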